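\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\MN}{\mathcal{MN}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\SL}{SL(2,\CC)}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\pr}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Hyperbolic torsion and the Morse--Novikov number]
{On the hyperbolic torsion polynomial and the Morse--Novikov number of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\TT_L$ be the twisted Alexander polynomial of the holonomy of an oriented hyperbolic link $L$ in $S^3$. Morifuji and Tran, extending a conjecture of Dunfield, Friedl and Jackson on knots, conjectured that $L$ is fibered whenever $\TT_L$ is monic. We disprove this: for every $m\geq 1$ there is a hyperbolic link with Morse--Novikov number $2m$ for which $\TT_L$ is monic of maximal degree. We also construct closed examples. The case of knots is not settled here.
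\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $L$ be an oriented link in $S^3$ with exterior $C_L$. We write $\xi\in H^1(C_L,\ZZ)$ for the class equal to $1$ on every meridian, and $x(L)$ for its Thurston norm. Throughout, $N(\cdot)$ stands for an open tubular neighbourhood. We begin with three ways of measuring how far $L$ is from being fibered.

\medskip
{\it A. Morse--Novikov numbers.}
A Morse map $C_L\to S^1$ in the class $\xi$ is {\it regular} if on $\pr C_L$ it is the angular coordinate of a framing. The least number of critical points of such a map is the {\it Morse--Novikov number} $\MN(L)$, introduced in \cite{PRW}. It is even, and it vanishes exactly when $L$ is fibered. A.~Pajitnov \cite{Pa} bounded it from above by twice the tunnel number.

\medskip
{\it B. Homology with local coefficients.}
A representation $\rho:\pi_1(C_L)\to GL(q,A)$ over a domain $A$, tensored with $t^{\xi}$, gives a local system over $A((t))$. Its homology is the {\it twisted Novikov homology} of H.~Goda and A.~Pajitnov \cite{GP}, and it bounds $\MN(L)$ from below. The corresponding Reidemeister torsion is M.~Wada's twisted Alexander polynomial \cite{Wa}, \cite{Ki}, which is monic for fibered links \cite{GKM}, \cite{FK}.

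The paper \cite{Pa} ends by asking whether local coefficients suffice to compute the tunnel number, and the same problem arises for $\MN(L)$. Its first instance is the detection of the equality $\MN(L)=0$. S.~Friedl and S.~Vidussi \cite{FV} proved that all representations with finite image, taken together, detect it. Their theorem does not single out one representation that does so.

\medskip
{\it C. The hyperbolic torsion polynomial.}
A hyperbolic link has a canonical candidate. Let $\rho_0:\pi_1(C_L)\to\SL$ be the lift of the holonomy for which all meridians have trace $2$. Its twisted Alexander polynomial $\TT_L$ is a Laurent polynomial, defined up to multiplication by $t^{2k}$. It is called {\it monic} if its leading coefficient is $1$. By \cite{FK} we have
\begin{equation}\label{f:degree}
\deg\TT_L\leq 2x(L).
\end{equation}
N.~Dunfield, S.~Friedl and N.~Jackson \cite{DFJ} conjectured that for knots \eqref{f:degree} is an equality, and that
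\begin{equation}\label{f:conj}
L \text{ is fibered}\quad\Longleftrightarrow\quad \TT_L \text{ is monic.}
\end{equation}
They checked this numerically for the $313{,}209$ hyperbolic knots with at most $15$ crossings, and raised the corresponding question for general $3$-manifolds. T.~Morifuji and A.~Tran \cite{MT} stated the conjecture for all oriented hyperbolic links, and proved it for an infinite family of two-bridge links. See also \cite{Mo} for twist knots, and the work of I.~Agol and N.~Dunfield \cite{AD} on \eqref{f:degree}. Non-fibered knots may have monic polynomials at other points of the character variety (see \cite{KKM}), but we know of no earlier example where this happens at the holonomy.

\subsection{Main results}

We show that \eqref{f:conj} is false for links, even when the degree is maximal.

\begin{theo}\label{t:main}
There are oriented hyperbolic links $L_m$ in $S^3$, $m\geq1$, with the following properties:
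\begin{enumerate}
\item[(i)] $\TT_{L_m}$ is monic of degree $2x(L_m)$;
\item[(ii)] the one-variable Alexander polynomial of $L_m$ has leading coefficient $\pm1$ and degree $x(L_m)+1$;
\item[(iii)] for every subring $A\subset\CC$ such that $\rho_0$ takes values in $SL(2,A)$, the $\rho_0$-twisted Novikov homology over $A((t))$ vanishes;
\item[(iv)] $\MN(L_m)=2m$.
\end{enumerate}
\end{theo}

\begin{coro}
The fibering conjecture of Morifuji and Tran is false.
\end{coro}

\begin{coro}
The vanishing of both the ordinary and the holonomy-twisted Novikov homology of a hyperbolic link gives no upper bound for its Morse--Novikov number.
\end{coro}

The method applies to closed manifolds as well.

\begin{theo}\label{t:closed}
There are a closed hyperbolic $3$-manifold, a primitive non-fibered class $\xi$ on it, and a lift of its holonomy to $\SL$, such that the twisted Alexander polynomial is monic and its degree is twice the Thurston norm of $\xi$.
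\end{theo}

Here is the idea. We construct a Morse map whose Novikov boundary operator has a leading term made of blocks
$\left(\begin{smallmatrix} B&1\\ 1&C\end{smallmatrix}\right)$.
The entries $B$ and $C$ are non-zero in the group ring. The exterior has a group of symmetries $\ZZ/2\times\ZZ/2$, which collects the flow lines counted by $B$ and $C$ into orbits of four. For a suitable lift of the holonomy, each orbit contributes an expression of the form
$$
(w+w^{-1})-g(w+w^{-1})g^{-1},\qquad g,w\in\SL .
$$
This is zero, because $w+w^{-1}$ is a scalar. A surgery construction then makes this lift equal to $\rho_0$ where it matters.

Parts (i)--(iii) of Theorem \ref{t:main} are proved in Section \ref{s:proof}, part (iv) in Section \ref{s:mn}, and Theorem \ref{t:closed} in Section \ref{s:gen}.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Extreme coefficients of the torsion}\label{s:extreme}
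Let $X$ be a compact oriented $3$-manifold with empty or toral boundary. Let $R$ be a connected non-separating oriented surface in $X$, dual to a class $\xi$. Cutting along $R$ gives a cobordism $Y$ between two copies $R_-$, $R_+$ of $R$. Suppose that $Y$ is obtained from $R_-\times I$ by attaching $n$ one-handles and $n$ two-handles. In the intermediate surface, let $\alpha_i$ be the belt circles of the one-handles and $\beta_j$ the attaching circles of the two-handles.

Let $\VV$ be a local system of free $A$-modules of rank $q$ on $X$, whose holonomy has determinant $\pm1$. It is trivial along each of these circles $\gamma$; denote by $V(\gamma)$ the module of flat sections over $\gamma$. The chain complex of $(Y,R_-)$ reduces to a single map
\begin{equation}\label{f:E}
E:\bigoplus_j V(\beta_j)\to\bigoplus_i V(\alpha_i),\qquad
E_{ij}=\sum_{x\in\alpha_i\cap\beta_j}\ve(x)P_x .
\end{equation}
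Here $\ve(x)$ is the intersection sign, and $P_x$ matches the sections which agree at $x$. The complex of $(Y,R_+)$ is given by the analogous map $E'$, with the two families of circles interchanged. We compute determinants in bases obtained from one fixed basis by parallel transport.

Let $\tau(t)$ be the torsion of $X$ with coefficients in $\VV\otimes t^\xi$, with the convention in which it is Wada's invariant for a link exterior. The {\it extreme coefficients} of a rational function are the first coefficients of its expansions at $0$ and at $\infty$. Its {\it degree} is the difference of the corresponding exponents. The next lemma is of a well-known kind; compare \cite{FK} and \cite{AD}.

\begin{lemm}\label{l:extreme}
Assume that $\det E$ and $\det E'$ are non-zero. Then $\tau(t)$ is non-zero of degree $-q\chi(R)$, and its extreme coefficients are $\pm\det E$ and $\pm\det E'$. If the holonomy lies in $SL(2,A)$, both signs are $+$. If $E$ and $E'$ are invertible over $A$, the twisted Novikov homology over $A((t))$ vanishes.
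\end{lemm}

\begin{proof}
After replacing $t$ by $t^{-1}$ if necessary, the based chain complex of $X$ is the mapping cone of
$$
i_--t\,i_+:\ C_*(R,\VV)[t^{\pm1}]\to C_*(Y,\VV)[t^{\pm1}],
$$
where $i_\pm$ are the two inclusions. At $t=0$ this is the cone of $i_-$, which is acyclic over the fraction field of $A$. So $\tau$ is regular at $0$, and $\tau(0)$ is the torsion $\pm\det E$ of $(Y,R_-)$. Dividing the chain map by $-t$ multiplies the torsion by $(-t)^{q\chi(R)}$, and the same argument then applies at $t=\infty$. When $q=2$ and the holonomy has determinant $1$, no choice of orientations, order or lifts of the cells produces a sign. Finally, if $i_-$ and $i_+$ are chain equivalences over $A$, then $i_--ti_+$ is one over $A((t))$ and over $A((t^{-1}))$.
\end{proof}

\subsection{A vanishing lemma}\label{s:vanish}
Let $G=\{1,a,\iota,\iota a\}\cong\ZZ/2\times\ZZ/2$.

\begin{lemm}\label{l:vanish}
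Let $G$ act on an oriented surface so that $a$ preserves and $\iota$ reverses the orientation. Let $\VV$ be a flat $\CC^2$-bundle on the surface, with a parallel symplectic form $\omega$. Suppose that $a$ and $\iota$ are covered by automorphisms $\hat a$ and $\hat\iota$ of $\VV$, preserving the connection and $\omega$, such that
\begin{equation}\label{f:dihedral}
\hat\iota^{\,2}=1,\qquad \hat\iota\,\hat a=-\hat a\,\hat\iota .
\end{equation}
Let $\alpha$ be an $a$-invariant simple closed curve, transverse to $\beta=\iota(\alpha)$, along which $\VV$ is trivial. Then $\sum_{x\in\alpha\cap\beta}\ve(x)P_x=0$.
\end{lemm}

\begin{proof}
Orient $\beta$ as the image of $\alpha$. The map $\iota$ interchanges the two oriented curves and reverses the orientation of the surface, so $\ve(\iota x)=\ve(x)$. The map $a$ either preserves the orientations of both curves or reverses both, so $\ve(ax)=\ve(x)$. We have to show that the bilinear form
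$$
b(v,w)=\sum_{x\in\alpha\cap\beta}\ve(x)\,\omega\big(v(x),(\hat\iota w)(x)\big),\qquad v,w\in V(\alpha),
$$
is zero. Since $\hat\iota$ is a symplectic involution, we have
$$
\omega\big(v(\iota x),(\hat\iota w)(\iota x)\big)=\omega\big((\hat\iota v)(x),w(x)\big)=-\omega\big(w(x),(\hat\iota v)(x)\big).
$$
Summing over $x$ shows that $b$ is skew-symmetric. The space $V(\alpha)$ has dimension two and $\hat a$ acts on it with determinant $1$. Hence $b(\hat av,\hat aw)=b(v,w)$. On the other hand,
$$
b(\hat av,\hat aw)=-\sum_x\ve(x)\,\omega\big((\hat av)(x),(\hat a\hat\iota w)(x)\big)=-b(v,w).
$$
Thus $b=0$.
\end{proof}

The relations \eqref{f:dihedral} will come from a spin structure. We recall the dictionary; see \cite{MP}. The orthonormal frame bundle of an oriented hyperbolic manifold $\pi\backslash\HH^3$ is $\pi\backslash PSL(2,\CC)$. Lifts $\rho$ of the holonomy correspond bijectively to spin structures, namely to the double coverings $\rho(\pi)\backslash\SL$. We need two facts.

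\smallskip
(S1) The flat bundle of $\rho$ is the $\CC^2$-bundle associated with this principal $SU(2)$-bundle. A lift to the spin structure of an orientation-preserving isometry between open subsets is locally a left multiplication by an element of $\SL$. It therefore acts on the flat bundle, preserving the connection and the symplectic form. The covering involution acts as $-1$.

\smallskip
(S2) For a hyperbolic link, the spin structure of $S^3$ corresponds to the lift for which all meridians have trace $-2$. Indeed, take a straight meridian on a horospherical torus, with a translation-invariant frame along it. This loop of frames lifts to a closed loop exactly when the trace is $+2$. But it makes one full turn with respect to a frame on the meridian disc.

\subsection{A symmetric Heegaard diagram}\label{s:diagram}
Fix $m\geq 1$. Let $Q_1$ be the boundary sum of two M\"obius bands and a disc with one cone point of order $2$. Let $Q$ be the boundary sum of $m$ copies of $Q_1$ and an annulus, one boundary circle of which is left untouched. The orbifold group of $Q$ is
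$$
\Pi=(\ZZ/2*\ZZ*\ZZ)^{*m}*\ZZ .
$$
Map it onto $G$ by sending the generators of order $2$ to $a$, the cores of the M\"obius bands to $\iota$, and the core of the annulus to $1$. The corresponding covering $F$ is a connected orientable surface with boundary. The involution $a$ preserves its orientation, while $\iota$ and $\iota a$ reverse it and act freely.

The untouched circle lifts to four components of $\pr F$, which we call {\it special}. The copies of $Q_1$, slightly shrunk, lift to disjoint connected $G$-invariant surfaces $F_1,\dots,F_m$ in the interior of $F$. We call them {\it blocks}. Every choice inside a block will be made in $F_1$ and copied to the other blocks.

Put $S^1=\RR/4\ZZ$, and let $G$ act on $F\times S^1$, preserving the orientation, by
$$
a(x,\theta)=(ax,\theta),\qquad \iota(x,\theta)=(\iota x,-\theta).
$$

\begin{lemm}\label{l:spin}
There is a spin structure $\gs$ on $F\times[-1,1]$ to which $a$ and $\iota$ have lifts satisfying \eqref{f:dihedral}, where $-1$ means the covering involution.
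\end{lemm}

\begin{proof}
The group $G$ acts freely on the bundle $\mathcal P$ of positive frames. The group $\pi_1(\mathcal P/G)$ is a central extension of $\Pi$ by $\{1,z\}$, where $z$ is a full turn of a frame. A generator of order $2$ of $\Pi$ lifts to a half turn, whose square is $z$. Besides the relations saying that $z$ is central of order $2$, these are the only relations among lifts of the generators.

Let $D$ be the dihedral group of order $8$, generated by $\hat a$ of order $4$ and a reflection $\hat\iota$. Send $z$ to $\hat a^2$, and send the lifted generators to $\hat a$, $\hat\iota$ or $1$ according to their images in $G$. We obtain an epimorphism $\pi_1(\mathcal P/G)\to D$ over the given map $\Pi\to G$. The corresponding regular covering is a double covering of $\mathcal P$, non-trivial on the fibres. So it is a spin structure, and the covering transformations $\hat a$, $\hat\iota$ are the required lifts.
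\end{proof}

Replace each cone point of $Q$ by three cone points in a small disc. Let $\Sigma$ be the $G$-covering of the new orbifold which agrees with $F$ outside these discs. We use the word ``block'' also for the corresponding parts of $\Sigma$. We now work in one block.

Join the middle cone point to the other two by arcs $A_1$, $A_2$ in the small disc, meeting only at their common end. The disc lifts to two one-holed tori, interchanged by $\iota$. In the first torus $A_1$ and $A_2$ lift to simple closed curves, which we call $\alpha_1$ and $\beta_2$. In the second we have $\beta_1=\iota(\alpha_1)$ and $\alpha_2=\iota(\beta_2)$. All four curves are $a$-invariant.

Attach two-handles to $\Sigma\times[-1,1]$ along the curves $\alpha_i\times\{-1\}$ and $\beta_i\times\{1\}$ of all blocks. The action of $G$ extends to the resulting manifold $Z$. The quotient $Z/a$ is the product $(F/a)\times[-1,1]$. Its branch set consists of $2m$ planar zigzag arcs, each with one maximum and one minimum. These arcs lie in disjoint vertical cylinders, which $\iota$ permutes freely. Straightening them gives a $G$-equivariant identification
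\begin{equation}\label{f:Z}
Z\cong F\times[-1,1],
\end{equation}
which is the identity outside the interiors of the blocks.

Next we make the curves cross. In $\Sigma/G$ choose disjoint embedded arcs $\gamma_1,\gamma_2$ within the block. The arc $\gamma_i$ joins two interior points of $A_i$, runs once around the $i$-th M\"obius band, and is otherwise disjoint from $A_1\cup A_2$. Each of its four lifts joins $\alpha_i$ to $\beta_i$. Push two fingers of $A_i$ along $\gamma_i$, one from each end, until their tips overlap in a bigon.

Upstairs this is an $a$-equivariant isotopy of the disjoint curves $\alpha_i$, together with its image under $\iota$. It does not change the $G$-manifold $Z$, so we still have an identification \eqref{f:Z}. We keep the names $\alpha_i,\beta_i$ for the new curves. They have the following properties:
\begin{itemize}
\item $\beta_i=\iota(\alpha_i)$, and all the curves are $a$-invariant;
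\item $\alpha_1\cap\beta_2$ and $\alpha_2\cap\beta_1$ are single points;
\item $\alpha_i\cap\beta_i$ consists of the corners of four disjoint bigons.
\end{itemize}

\subsection{The links}\label{s:links}
We construct a $G$-invariant link $\Gamma$ in $F\times S^1$ in three steps. Its exterior will be $C_{L_m}$. Whenever we insert an $a$-equivariant braid between the levels $1$ and $2$, we also insert its image under $\iota$ between the levels $2$ and $3$.

\medskip
{\it Step 1.} Choose a finite $G$-invariant set $P$ in the interior of a block of $\Sigma$, disjoint from the curves and meeting every component of their complement in the block. The action of $G$ on $P$ is free. By \eqref{f:Z}, the arcs $P\times[-1,1]\subset Z$ form a $G$-invariant tangle in $F_1\times[-1,1]$.

Choose an equivariant injection $p\mapsto\bar p$ of $P$ into the interior of $F_1$. Continue the arc through $p$ to the point $(\bar p,2)$ by an $a$-equivariant braid in $F_1\times[1,2]$. By symmetry the other end of this arc is continued to $(\bar p,-2)$. So each arc closes up to a knot which winds once around $S^1$.

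Mark two of these knots: $u_1$, passing through a bigon of $(\alpha_1,\beta_1)$, and $u_2$, passing through a bigon of $(\alpha_2,\beta_2)$. In the braid we may let $u_1$ run around any loop of $F_1$, and $au_1$ around its image. We use this to make $u_1$ homologous to $u_2$ in $F_1\times S^1$. Copy all this to the other blocks.

\medskip
{\it Step 2.} Let $h_1,\dots,h_k$ be disjoint arcs cutting $F$ into a disc. Add $k+1$ free orbits of vertical circles $\{p\}\times S^1$, away from the blocks and from these arcs. Call their representatives $c_1,\dots,c_k$ and $s_*$. Insert $a$-equivariant braids in which $c_i$ runs around a loop of $F$ that crosses $h_i$ once and misses the other $h_j$.

Denote the resulting link by $\Gamma_0$. We may assume that it is vertical between the levels $3/2$ and $5/2$. Let $p_s\in F$ be the position of the component $s$ there. The group $G$ permutes the components freely.

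\medskip
{\it Step 3.} Choose disjoint discs $\Delta_s\subset F$, with $p_s$ in the interior of $\Delta_s$ and $g\Delta_s=\Delta_{gs}$, each meeting $\pr F$ in an arc. We require $\Delta_{s_*}$ to meet a special circle. Take a collar of $\pr F$ which misses the blocks and the projection of $\Gamma_0$. In this collar choose, equivariantly, points $q_s\in\Delta_s$ and arcs $e_s\subset\Delta_s$ from $q_s$ to $\pr F$. Add the circles $s'=\{q_s\}\times S^1$ to the link.

Let $R$ be the surface $F\times\{2\}$ with small discs around all $p_s$ and $q_s$ removed. We regard its boundary circles as punctures when speaking of mapping classes. A thin neighbourhood of the union of $e_{s_*}$ and the two boundary circles which it joins is a pair of pants in $R$. Let $d$ be its third boundary curve. The four translates of this pair of pants are disjoint; let $R^\circ$ be their complement.

We need two $a$-equivariant pure braids, which we also regard as mapping classes of $R$.

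The first one, $\kappa$, moves only $p_{s_*}$ and $p_{as_*}$, keeps them inside $R^\circ$, and is pseudo-Anosov on $R^\circ$. To obtain it, remove the branch points from $R^\circ/a$ and push the image of $p_{s_*}$ twice around a filling loop. This is pseudo-Anosov by I.~Kra's theorem \cite{Kr}, and we take its lift.

For the second one, choose an $a$-invariant set $\mathcal S$ of components of $\Gamma_0$ which contains $s_*$ and exactly one member of each pair $\{s,\iota s\}$. In the braid $\psi$ each point $p_s$ with $s\in\mathcal S$ runs inside $\Delta_s$ along a simple loop around $q_s$, crossing $e_s$ once.

Insert $\kappa^n$, followed by $\psi$, between the levels $3/2$ and $2$. The integer $n$ will be chosen large. This gives the link $\Gamma$. Put
$$
X=(F\times S^1)\sm N(\Gamma),\qquad Y=X\cap(F\times[-1,1]),
$$
and let $W\subset Y$ be the part lying over the blocks. These manifolds are $G$-invariant, and $Y$ and $W$ do not depend on $n$. Cutting $X$ along $R$ gives $Y$ with two collars attached. Thus we are in the situation of Section \ref{s:extreme}. The intermediate surface is $\Sigma$ with a hole for each component of $\Gamma$.

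Drilling out the orbit of a surgery link is a known way of producing symmetries of link exteriors; see \cite{PP}. We must also control the class $\xi$ and the spin structure.

\begin{prop}\label{p:surgery}
The manifold $X$ is the exterior of an oriented link in $S^3$ with Seifert surface $R$. The embedding can be chosen so that the spin structure of $S^3$ restricts to $\gs$ on $W$.
\end{prop}

\begin{proof}
We have $F\times S^1\subset M=\pr(F\times D^2)$. The spin structure $\gs$ extends to $F\times D^2$, since this manifold retracts by deformation onto $F$.

The manifold $F\times D^2$ is a $4$-ball with $k$ one-handles, whose belt spheres are $\pr(h_i\times D^2)$. The component $c_j$ of $\Gamma_0$ meets the $j$-th sphere once and misses the others. So two-handles attached along $c_1,\dots,c_k$ cancel the one-handles, whatever their framings are. Choose the parities of the framings so that $\gs$ extends over the two-handles. This integral surgery on $c_1,\dots,c_k$ gives $S^3$, and induces $\gs$ on $W$.

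We now obtain the same result by an integral surgery on {\it all} components of $\Gamma$. Each $s'$ bounds a disc $D_s\subset M$, the union of $e_s\times S^1$ and a meridian disc of $\pr F\times D^2$. These discs are disjoint from each other and from $W$. The interior of $D_s$ meets $s$ exactly once. It meets no other component if $s\in Gs_*$. If $s\notin Gs_*$, the only other components which it can meet belong to $Gs_*$.

Recall the slam-dunk move \cite{GS}: surgery with an integer coefficient $l$ on a knot and with coefficient $r$ on its meridian is equivalent to surgery with coefficient $l-1/r$ on the knot. Give $s'$ the coefficient $1$ if $s$ is one of the $c_i$, and $0$ otherwise. Apply the move first to the four pairs with $s\in Gs_*$; they disappear. Then apply it to the other pairs. Only $c_1,\dots,c_k$ remain, with integral framings which we can prescribe. They are isotopic to the corresponding components of $\Gamma_0$, since $\psi$ is trivial once the points $q_s$ are forgotten. None of these identifications changes $W$.

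Thus $X$ is the exterior of the link in $S^3$ formed by $\pr F\times\{0\}$ and the cores of the surgery tori. Every meridian of this link winds once around $S^1$, and $R$ meets every boundary torus in one circle. Orient the link as the boundary of $R$.
\end{proof}

We shall use one more local system. In $F_1\times S^1$ choose an interior $2$-chain modulo $2$ with boundary $u_1+u_2$, and copy it to the other blocks. Let $X_0$ be the exterior in $F\times S^1$ of the $2m$ marked components of $\Gamma_0$. Intersection with these chains defines a character
$$
\eta:\pi_1(X_0)\to\{\pm1\}=GL(1,\ZZ).
$$
Step 3 changes the marked components only by an isotopy away from $F\times[-1,1]$. Hence $X_0$ is a Dehn filling of $X$, and $\eta$ is defined on $X$ too.

The corners of a bigon have opposite signs. So their contributions to \eqref{f:E} cancel for trivial coefficients. They cancel also for $\eta$, unless the bigon contains a marked point, in which case they add up to $\pm2$. For these two local systems the matrices $E$ and $E'$ are therefore direct sums of $m$ blocks of the respective forms
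\begin{equation}\label{f:blocks}
\begin{pmatrix}0&\pm1\\ \pm1&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\pm2&\pm1\\ \pm1&\pm2\end{pmatrix}.
\end{equation}
The second determinant is $\pm3$ or $\pm5$.

\subsection{Hyperbolicity}

\begin{lemm}\label{l:Y}
\begin{enumerate}
\item[(a)] $Y$ is irreducible and homotopy equivalent to a graph.
\item[(b)] The inclusions $R_\pm\subset Y$ induce isomorphisms in integral homology and are $\pi_1$-injective.
\item[(c)] $Y$ is not a product cobordism.
\item[(d)] An incompressible annulus in $Y$ whose boundary curves are peripheral in $R_+\cup R_-$ is parallel to an annulus in $\pr Y$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) The manifold $Y$ lies in $S^3$ and has connected boundary, so it is irreducible. Every complementary region of the curves contains a hole. Hence the intermediate surface retracts by deformation onto a graph containing the curves. Up to homotopy, $Y$ is this graph with a disc attached along each curve. Each disc has a free edge and can be collapsed.

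(b) The first claim follows from \eqref{f:blocks}. By J.~Stallings' theorem \cite{St}, the inclusions induce isomorphisms on all quotients of the lower central series. Free groups are residually nilpotent, and injectivity follows.

(c) By \eqref{f:blocks}, the $\eta$-twisted homology of $(Y,R_-)$ is non-zero.

(d) The surface $R$ has at least three boundary circles. By (b), their classes in $H_1(Y)$ are primitive and pairwise non-proportional. So the two boundary curves of the annulus cobound an annulus in $\pr Y$. The two annuli form a torus, which bounds a submanifold since $H_2(Y)=0$. This submanifold is irreducible and $\pi_1$-injective, so by (a) it is a solid torus. The core of our annulus is primitive in $H_1(Y)$, and hence is a longitude of the solid torus.
\end{proof}

An incompressible annulus in $Y$ with boundary in $R_+\cup R_-$ is called {\it essential} if it is not parallel into $R_+\cup R_-$.

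\begin{lemm}\label{l:curve}
There is a non-trivial non-peripheral simple closed curve $c$ on $R_+$ which has zero geometric intersection number with the boundary of every essential annulus.
\end{lemm}

\begin{proof}
By \cite{JS}, every essential annulus can be deformed into the characteristic submanifold of the pair $(Y,R_+\cup R_-)$. This submanifold meets $R_+$ in an incompressible subsurface $\Phi$. Each component of $\Phi$ which is not an annulus is a horizontal boundary component of an $I$-bundle. The subsurface $\Phi$ does not consist only of peripheral annuli, because there are vertical annuli around pairs of holes. It therefore suffices to show that no component of $\Phi$ carries all of $\pi_1(R_+)$; we can then take $c$ in $\pr\Phi$.

Suppose that some component does. If its $I$-bundle is twisted, the inclusion of $R_+$ factors up to homotopy through a surface with smaller first Betti number, contrary to Lemma \ref{l:Y}(b). If the bundle is a product, its other end has the Euler characteristic of $R$. That end must then lie in $R_-$ and carry $\pi_1(R_-)$. Lemma \ref{l:Y}(d), applied to the frontier of the bundle, shows that $Y$ is a product. This contradicts Lemma \ref{l:Y}(c).
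\end{proof}

The limit argument in the next proof is the one used by T.~Kobayashi and J.~Hempel for Heegaard splittings; see \cite{He}.

\begin{prop}\label{p:hyp}
For large $n$ the manifold $X$ is hyperbolic.
\end{prop}

\begin{proof}
Identify $R_+$ with $R$ by the braid between the levels $1$ and $3/2$. Then $c$ is not one of the curves $gd$, $g\in G$. Indeed, the complementary region of the curves in $\Sigma$ which contains $q_{gs_*}$ also contains a hole from Step 1. A curve in this region around these two holes spans a vertical essential annulus. Its boundary cannot be made disjoint from $gd$, which encloses $q_{gs_*}$ and a special circle.

We claim that for large $n$ no non-trivial non-peripheral curve on $R$ is disjoint from both $\psi\kappa^n(c)$ and $\iota\psi\kappa^n(c)$. Let $\lambda$ be the attracting lamination of $\kappa$; it fills $R^\circ$. The curve $c$ meets $R^\circ$ essentially, so $\kappa^n(c)$ converges projectively to $\lambda$ (see \cite{Iv}). If the claim fails, passing to a limit gives a non-zero measured lamination which has zero intersection number with $\psi(\lambda)$ and with $\iota\psi(\lambda)$. Put
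$$
\Omega=\lambda\cup\bigcup_{g\in G}gd .
$$
The complement of $R^\circ$ consists of pairs of pants. So the limit lamination is supported both in $\psi(\Omega)$ and in $\iota\psi(\Omega)$.

But these two laminations have no common component. The class $\psi$ is a product of Dehn twists about the curves enclosing $p_s$ and $q_s$ in $\Delta_s$, for $s\in\mathcal S$. Hence the closed component of $\psi(\Omega)$ which encloses $q_{gs_*}$ equals $gd$ exactly when $g\notin\{1,a\}$. For $\iota\psi(\Omega)$ this happens exactly when $g\in\{1,a\}$. So the closed components are all different. The two remaining components fill subsurfaces with different boundaries, and differ as well. The claim is proved.

By Lemma \ref{l:Y}, the surface $R$ is incompressible and $X$ is irreducible. Let $T$ be an incompressible torus in $X$, meeting $R$ minimally. It does meet $R$, since $\pi_1(Y)$ is free, and $R$ cuts it into essential annuli. Each curve of $T\cap R$ bounds such an annulus on either side of $R$. By Lemma \ref{l:curve} and its image under $\iota$, this curve has zero intersection number with both $\psi\kappa^n(c)$ and $\iota\psi\kappa^n(c)$. So it is peripheral.

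By Lemma \ref{l:Y}(d), each annulus of $T$ is now parallel to an annulus of $\pr X$ cut along $R$. Those parallel to the same one are nested, and the innermost closes up by itself. Hence $T$ is parallel to the boundary.

A Seifert manifold with more than three boundary tori contains an essential torus, so $X$ is not Seifert fibered. Thurston's hyperbolization theorem \cite{Th} completes the proof.
\end{proof}

\subsection{Proof of (i)--(iii)}\label{s:end}
Fix a large $n$, and let $L_m$ be the link given by Proposition \ref{p:surgery}. A smooth action of a finite group on a hyperbolic $3$-manifold of finite volume preserves a complete hyperbolic metric \cite{DL}. So we may assume that $G$ acts on the interior of $X$ by isometries.

Let $\rho$ be the lift of the holonomy given by the spin structure of $S^3$. By (S2) we have $\rho_0=(-1)^\xi\rho$, so $\rho$ and $\rho_0$ define the same flat bundle $\VV$ on $Y$. On $W$ the spin structure is $\gs$. By Lemma \ref{l:spin} and (S1), the restriction of $\VV$ to $W$ has automorphisms satisfying \eqref{f:dihedral}.

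Lemma \ref{l:vanish} now applies to every pair $(\alpha_i,\beta_i)$, in either order. Therefore $E$ and $E'$ are direct sums of matrices
$$
\begin{pmatrix}0&U\\ U'&0\end{pmatrix},\qquad U,U'\in\SL .
$$
Thus $\det E=\det E'=1$. By Lemma \ref{l:extreme}, the polynomial $\TT_{L_m}$ is monic of degree $-2\chi(R)$. Since $x(L_m)\leq-\chi(R)$, the inequality \eqref{f:degree} gives $x(L_m)=-\chi(R)$. This proves (i), and (iii) follows from the last assertion of the same lemma. For trivial coefficients the torsion is the Alexander polynomial divided by $t-1$. So (ii) follows from Lemma \ref{l:extreme} and \eqref{f:blocks}. \qed

\section{The Morse--Novikov number and local coefficients}\label{s:mn}

It remains to prove part (iv). The lower bound is obtained by adding up identical modules, as is done for connected sums in \cite{GP} and \cite{Pa}. Put $\widehat\Lambda=\ZZ((t))$, and let $\widehat H_*$ denote the $\eta$-twisted Novikov homology.

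\begin{prop}\label{p:gen}
The $\widehat\Lambda$-module $\widehat H_1(X)$ cannot be generated by fewer than $m$ elements.
\end{prop}

\begin{proof}
Put $X_1=(F_1\times S^1)\sm N(u_1\cup u_2)$. By Lemma \ref{l:extreme} and \eqref{f:blocks}, the extreme coefficients of the $\eta$-twisted torsion of $X_1$ are $\pm3$ or $\pm5$. So this torsion is non-zero and is not a unit of $\widehat\Lambda$. It follows that $\widehat H_*(X_1)$ is a non-zero torsion module. The manifold $X_1$ has a two-dimensional spine, so $\widehat H_2(X_1)$ is torsion-free, and therefore zero. Also $\widehat H_0(X_1)=0$, since $1-t$ is invertible. Hence $\widehat H_1(X_1)\neq0$.

The manifold $X_0$ is a union of $m$ copies of $X_1$ and the product of a surface with $S^1$, glued along tori. The product and the tori have zero Novikov homology. By the Mayer--Vietoris sequence, $\widehat H_1(X_0)\cong\widehat H_1(X_1)^m$. This module surjects onto the $m$-th power of a residue field of $\widehat\Lambda$, so it needs $m$ generators. Finally, $X_0$ is obtained from $X$ by attaching cells of dimensions $2$ and $3$. So the map $\widehat H_1(X)\to\widehat H_1(X_0)$ is onto.
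\end{proof}

Let $f$ be a regular Morse map on $X$, with $m_i(f)$ critical points of index $i$. Its twisted Novikov complex is free of rank $m_i(f)$ in degree $i$ and computes $\widehat H_*(X)$; see \cite{GP}. Thus $m_1(f)\geq m$. Since $\chi(X)=0$, the total number of critical points is $2(m_1(f)+m_3(f))\geq 2m$.

Conversely, in each block the curves $\alpha_1$ and $\beta_2$ meet in one point, so the corresponding handles of $Y$ cancel. There remain $m$ handles of index $1$ and $m$ handles of index $2$. They give a regular Morse map with $2m$ critical points. Hence $\MN(L_m)=2m$, and Theorem \ref{t:main} is proved. \qed

\section{A generalization and a question}\label{s:gen}

\begin{proof}[Proof of Theorem \ref{t:closed}]
Take the manifold $X$ for $m=1$. Glue a second copy of $F\times S^1$ to it along $\pr F\times S^1$. Let $S$ be a one-holed torus. To the boundary of each component of $N(\Gamma)$ glue a copy of $S\times S^1$, sending $\pr S$ to the boundary circle of $R$. We do this $G$-equivariantly.

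The result is a closed $G$-manifold. It contains a closed invariant surface $\bar R\supset R$, dual to a primitive class $\xi$. The spin structure $\gs$ extends to this manifold. Indeed, it extends to $F\times S^1$ and to its double, and every spin structure on $\pr D^2\times S^1$ which extends over $D^2\times S^1$ extends over $S\times S^1$.

Cutting along $\bar R$ gives a manifold $\bar Y$. It is obtained from $Y$ by gluing on, along incompressible vertical annuli, products of $I$ with surfaces of negative Euler characteristic. So $\bar Y$ is irreducible. It contains no incompressible torus, since such a torus could be pushed into $Y$. The matrices $E$ and $E'$ are unchanged. Hence $\bar Y$ is an integral homology product, but not a product. Its boundary is incompressible, again by Stallings' theorem, since surface groups are residually nilpotent. As $\bar Y$ is not an $I$-bundle, its characteristic submanifold provides a curve $c$ on $\bar R_+$ as in Lemma \ref{l:curve}.

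Choose a pseudo-Anosov class $\bar\kappa$ on $\bar R$ lifted from the orbifold $\bar R/a$, with attracting lamination $\bar\lambda$. We may assume that $\iota\bar\lambda\neq\bar\lambda$ projectively. To achieve this, conjugate $\bar\kappa$ by a high power of the twist about $\pr S\cup a(\pr S)$, for one of the copies of $S$. This brings $\bar\lambda$ close to a multicurve which is not $\iota$-invariant. After passing to a power, we may also assume that $\bar\kappa$ preserves all spin structures on $\bar R$.

Cut along a parallel copy of $\bar R$ on one side and reglue by $\bar\kappa^n$. Do the $\iota$-symmetric operation on the other side. The new manifold still has a $G$-action and a spin structure extending $\gs|_W$. For large $n$, no non-trivial curve is disjoint from both $\bar\kappa^n(c)$ and $\iota\bar\kappa^n(c)$. As in Proposition \ref{p:hyp}, the manifold is then Haken and atoroidal, hence hyperbolic.

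The class $\xi$ is not fibered: otherwise the incompressible surface $\bar R$ would be a fibre, and $\bar Y$ would be a product. Take the lift of the holonomy given by our spin structure. The argument of Section \ref{s:end} shows that its torsion is monic of degree $-2\chi(\bar R)$. By \cite{FK}, this degree is twice the Thurston norm of $\xi$.
\end{proof}

The links $L_m$ have many components, and our method does not decide \eqref{f:conj} for knots. The obstacle is a sign. An orientation-preserving involution of a hyperbolic knot exterior which reverses $\xi$ has fixed points on the boundary torus. Its lifts to the flat bundle then satisfy $\hat\iota^{\,2}=-1$, and the form $b$ of Lemma \ref{l:vanish} becomes symmetric.

\medskip
{\bf Question.} What is the least number of components of a non-fibered hyperbolic link in $S^3$ with monic hyperbolic torsion polynomial?

\end{document}
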